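\documentclass[11pt,reqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bA}{\boldsymbol A}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\bZ}{\boldsymbol Z}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bzeta}{\boldsymbol\zeta}
\newcommand{\bone}{\boldsymbol 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\lst}{\le_{\mathrm{st}}}
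\newcommand{\VaR}{\mathrm{VaR}}

\title{Joint tails of linear functions of regularly varying\\ random vectors in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give two-sided estimates for the joint tails of $\bX=\bA\bZ$, where $\bZ$ has independent regularly varying components, which hold uniformly over all non-negative matrices $\bA$ of all sizes. At every probability level below $1/2$, the probability that at least $k$ components of $\bX$ exceed $t$ equals the best union bound over joint exceedances of $\bZ$, up to a dilation of $t$. The dilation can be taken constant exactly when the mean is finite. For Pareto tails of index $\alpha$ its optimal order is $\log\log k$ if $\alpha=1$, and $(\log k)^{1/\alpha-1}$ if $\alpha<1$. Far enough in the tail, the hidden limit measures of all orders together determine the probability up to a dilation which tends to one, again uniformly in the dimension. We apply the results to systemic risk in large bipartite networks.
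\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns joint extremes of many linear functions of many heavy-tailed variables. Let $\bZ$ be a random vector in $[0,\infty)^d$ with independent regularly varying components, let $\bA$ be a non-negative $q\times d$ matrix, and put $\bX=\bA\bZ$. We want to find $\P(\bX\in tC)$ when neither $q$ nor $d$ is small compared with $t$. The most important case is
\[
\P(\bX\in tD_k)=\P(\text{at least $k$ components of $\bX$ exceed }t).
\]

For $q=d=1$ and a random factor $A$ independent of $Z$, the theorem of \citet{Br} gives $\P(AZ>t)\sim\bE[A^\alpha]\P(Z>t)$ under a moment condition. \citet{BDM} proved a matrix version for events in which some component is large, and \citet{JD} treated events in which all components are large, for certain square matrices. \citet{DFK} obtained the asymptotics for every $k$. For iid Pareto($\alpha$) variables and a deterministic matrix their result reads
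\begin{equation}\label{eq:fixed}
\P(\bX\in tD_k)\sim t^{-n\alpha}\mu_n(\bA^{-1}(D_k)),\qquad t\to\infty .
\end{equation}
Here $n$ is the least number of components of $\bZ$ that can make $k$ components of $\bX$ large, and $\mu_n$ is the limit measure of hidden regular variation of order $n$.

These are limit theorems for a fixed matrix, and the following example shows that they are not uniform. Take $\alpha>1$, $q=d$ and $X_i=Z_i+d^{-1}\sum_jZ_j$, so that each agent holds one private risk and the market index. For $k=2$ the right-hand side of \eqref{eq:fixed} is $d^{1-\alpha}t^{-\alpha}$. At $t=(100d)^{1/\alpha}$ this tends to zero as $d\to\infty$. The true probability stays bounded away from zero, because two private risks may exceed $t$. In high dimension there can be so many explanations with additional jumps that they outweigh those with the fewest jumps. One therefore has to ask whether big jumps still determine the tail at all.

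We show that they do, and we find the exact price of uniformity. Let $U_{\bA}(C)$ be the smallest upper bound for $\P(\bX\in C)$ that is obtained by covering the event with joint exceedances $\{Z_j>w_j,\ j\in J\}$ and adding their probabilities. Our first main result, Theorem~\ref{thm:main}, states that for all $q,d,\bA,k$ and $t$,
\begin{equation}\label{eq:intro1}
\min\big\{\tfrac12,\,U_{\bA}(cL_\alpha(k)\,tD_k)\big\}\le\P(\bX\in tD_k)\le U_{\bA}(tD_k),
\end{equation}
where $c$ depends only on a Potter bound for the marginal distributions, and
\begin{equation}\label{eq:L}
L_\alpha(k)=\begin{cases}1,&\alpha>1,\\ \log\log(16k),&\alpha=1,\\ (\log(16k))^{1/\alpha-1},&\alpha<1.\end{cases}
\end{equation}
These orders are optimal. For arbitrary increasing sets the optimal factor is $(\log q)^{1/\alpha}$ for every $\alpha$, so the absence of a logarithm for $\alpha>1$ is a special property of the sets $D_k$.

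The second main result, Theorem~\ref{thm:sharp}, is the uniform replacement for \eqref{eq:fixed}. For Pareto variables it uses the limit measures of all orders at once, through
\[
\Lambda_{\bA}(tC)=\inf_B\sum_{n=0}^d t^{-n\alpha}\mu_n(B),
\]
where $B$ runs through the sets that contain a co-ordinate projection of every point of $\bA^{-1}(C)$. We prove that for every $\alpha>0$,
\begin{equation}\label{eq:intro2}
\Lambda_{\bA}((1+\varepsilon)tD_k)\le\P(\bX\in tD_k)\le\Lambda_{\bA}(tD_k)\qquad\text{whenever } t\ge c(\alpha,\varepsilon)\,m_k(\bA).
\end{equation}
The scale $m_k(\bA)$ is the largest median of a maximum of $q-k+1$ components of $\bX$. For $k=q$ and $\alpha>1$ it is of the order of the largest row sum of $\bA$, however large $q$ and $d$ are. There is a corresponding statement for all Borel sets.

{\it Further related literature:} Hidden regular variation in fixed dimension has been developed for networks, sums and L\'evy processes by \citet{DF25,DF26a,DF26b}; for statistical questions in high dimension see \citet{BF}. Non-asymptotic bounds are known for one linear combination \citep{Fr}, for order statistics when $\bA$ is diagonal \citep{GLSW}, and for order statistics of log-concave vectors \citep{LS}. The idea of describing a positive process by union bounds is due to \citet{Ta}. His conjecture on selector processes was proved by \citet{PP}, reproved and extended by \citet{BMM1,BMM2}, and sharpened by \citet{Ph}. A proof of his discrete convexity conjecture is given in \citet{OA}; we do not use it. In our setting the selector theorems describe the typical size of the largest component of $\bX$, and they are the starting point of our proofs. We add a lemma on optimal covers, which passes from probabilities of order one to arbitrarily small ones, and a sampling argument, which passes from one large component to exactly $k$ of them.

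The motivation comes from the bipartite market model of \citet{KKR}, in which $q$ agents share the losses of $d$ objects. Real markets have many agents and many objects, while the probability level of interest is prescribed by a regulator. Estimates such as \eqref{eq:intro1} and \eqref{eq:intro2} remain valid in this situation.

Section~\ref{sec:not} lists the notation. Section~\ref{sec:cov} introduces the limit measures and the functionals $U$ and $\Lambda$. The main results are proved in Section~\ref{sec:main}. Section~\ref{sec:net} contains applications to networks, and Section~\ref{sec:con} states what remains open.

\subsection{Notations}\label{sec:not}

Inequalities and maxima of vectors are taken in each co-ordinate. A set $C\subset\R_+^q=[0,\infty)^q$ is \emph{increasing} if $\bx\in C$ and $\bx'\ge\bx$ imply $\bx'\in C$. Matrices are non-negative, have no zero row, and are deterministic unless we say otherwise. For a random matrix independent of $\bZ$, all inequalities hold conditionally on $\bA$, with no moment assumption.

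\medskip
\noindent\begin{tabular}{@{}lp{0.8\textwidth}@{}}
$x^{(k)}$ & The $k$-th largest co-ordinate of $\bx$.\\[1mm]
$D_k$ & $\{\bx\in\R_+^q:x^{(k)}>1\}$.\\[1mm]
$\bz_J$ & The vector $\bz$ with all co-ordinates outside $J$ set to zero.\\[1mm]
$C^{+r},\ C^{-r}$ & The points of $\R^q_+$ at distance at most $r$ from $C$, respectively more than $r$ from $\R_+^q\setminus C$. The default is the sup-norm.\\[1mm]
$\bA^{-1}(C)$ & $\{\bz\in\R_+^d:\bA\bz\in C\}$.\\[1mm]
$\|\bA\|$ & The largest row sum of $\bA$.\\[1mm]
$i_k(\bA)$ & The least number of columns of $\bA$ which together have positive entries in at least $k$ rows.\\[1mm]
Pareto($\alpha$) & The distribution with tail $z^{-\alpha}$, $z\ge1$.\\[1mm]
$\lst$ & The usual stochastic order.
\end{tabular}

\section{Hidden regular variation and covering concepts}\label{sec:cov}

Fix $\alpha>0$ and let $\nu(\mathrm dz)=\alpha z^{-\alpha-1}\mathrm dz$ on $(0,\infty)$. On $\R_+^d$ consider the measure
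\[
\mu=(\delta_0+\nu)^{\otimes d}=\mu_0+\mu_1+\dots+\mu_d,
\]
where $\mu_n$ is the part carried by the vectors with exactly $n$ positive co-ordinates. Then $\mu_n(tB)=t^{-n\alpha}\mu_n(B)$. For iid Pareto($\alpha$) variables and $n\ge1$, $\mu_n$ is the limit measure on the subcone $\{\bz:z^{(n)}>0\}$. This means that
\begin{equation}\label{eq:hrv}
t^{n\alpha}\P(\bZ\in tB)\to\mu_n(B)<\infty,\qquad t\to\infty,
\end{equation}
for all Borel sets $B$ with $\inf_{\bz\in B}z^{(n)}>0$ and $\mu_n(\partial B)=0$; see \citet{LRR}.

For \eqref{eq:intro1} we need much less than Pareto tails.

\begin{definition}\label{def:P}
Let $\alpha>0$ and $\kappa\ge1$. We write $\bZ\in\mathcal P(\alpha,\kappa)$ if $Z_j=b_j(Y_j)$, where $Y_1,\dots,Y_d$ are iid Pareto($1$) and each scaling function $b_j:[1,\infty)\to(0,\infty)$ is non-decreasing and unbounded, with
\begin{equation}\label{eq:potter}
b_j(sy)\le\kappa s^{1/\alpha}b_j(y),\qquad s,y\ge1 .
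\end{equation}
\end{definition}

\begin{example}
Let the $Z_j$ be iid and bounded away from zero, and let $b_j$ be their tail quantile function. If $\P(Z_j>z)\sim cz^{-\alpha}$, then $\bZ\in\mathcal P(\alpha,\kappa)$ with $\kappa$ independent of $d$. By Potter's bounds the same holds for every regularly varying tail with index $-\alpha'<-\alpha$. The lower bound on $Z_j$ is needed because otherwise $X^{(q)}$ may be governed by the left tails. It can always be arranged by passing to $Z_j+1$, which changes $X^{(k)}$ by at most $\|\bA\|$.
\end{example}

\subsection{Covers of tail sets}

A \emph{scenario} is a set $\Gamma=\{\bz\in\R_+^d:z_j>w_j\text{ for all }j\in J\}$, where $J\subset\{1,\dots,d\}$ may be empty. Its probability $\prod_{j\in J}\P(Z_j>w_j)$ is read off from the marginal tails.

\begin{definition}\label{def:cover}
Let $C\subset\R_+^q$.
\begin{enumerate}[(a)]
\item $U_{\bA}(C)$ is the infimum of $\sum_l\P(\bZ\in\Gamma_l)$ over all countable families of scenarios with $\bA^{-1}(C)\subset\bigcup_l\Gamma_l$.
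\item A Borel set $B\subset\R_+^d$ is a \emph{jump cover} of $D\subset\R_+^d$ if for every $\bz\in D$ there is a set $J$ with $\bz_J\in B$. We let $\Lambda_{\bA}(C)$ be the infimum of $\mu(B)$ over all jump covers of $\bA^{-1}(C)$.
\end{enumerate}
\end{definition}

Both functionals are monotone in $C$ and at most one. The formula for $\Lambda_{\bA}(tC)$ in the introduction follows by scaling. Clearly $\P(\bX\in C)\le U_{\bA}(C)$. For iid Pareto($\alpha$) variables the law of $Z_j$ is bounded by $\nu$, so every jump cover $B$ of $\bA^{-1}(C)$ satisfies
\begin{equation}\label{eq:upper}
\P(\bX\in C)\le\sum_J\P(\bZ_J\in B)\le\mu(B).
\end{equation}
Hence $\P(\bX\in C)\le\Lambda_{\bA}(C)$. These two upper bounds ignore all overlaps between different explanations of the event, and they ignore all variables which do not jump. The content of our theorems is that they can be reversed.

\section{Joint tails in arbitrary dimension}\label{sec:main}

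We first recall the two closest earlier results, in our notation and for iid Pareto($\alpha$) variables.

\begin{theorem}[{\citealp[Theorem 3.7]{DFK}}]\label{thm:DFK}
For fixed $\bA$ and $k$, relation \eqref{eq:fixed} holds with $n=i_k(\bA)$.
\end{theorem}

\begin{theorem}[{\citealp[Theorem 2.3]{BMM2}, building on \citealp{PP}}]\label{thm:BMM}
For $\alpha>1$ there is a constant $c=c(\alpha)$ such that $U_{\bA}(c\,\bE[X^{(1)}]\,D_1)\le1/2$ for all $\bA$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:DFK} treats all $k$, but only in the limit for a fixed matrix. Theorem~\ref{thm:BMM} treats all matrices, but only $k=1$ and a fixed probability level. We treat all matrices, all $k$ and all levels together.
\end{remark}

\subsection{Optimal covers and selector estimates}

Let $V$ be a countable set with weights $p_v>0$ such that $\sum_vp_v<\infty$. For finite $T\subset V$ write $p^T=\prod_{v\in T}p_v$. Let $\cF$ and $\cG$ be families of finite subsets of $V$. We call $\cG$ a \emph{cover} of $\cF$ if every member of $\cF$ contains a member of $\cG$. Its \emph{cost} is $\sum_{T\in\cG}p^T$, and $c_p(\cF)$ denotes the least cost of a cover. The cover $\{\emptyset\}$ shows that $c_p(\cF)\le1$.

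In the product topology the families $\cG$ form a compact space. Covering a given finite set is a closed condition, and the cost is lower semicontinuous. Therefore an optimal cover exists, and $c_p(\cF)$ is the supremum of $c_p(\cF')$ over finite $\cF'\subset\cF$. We write
\[
\cF_T=\{S\setminus T:\ T\subset S\in\cF\}.
\]
Finally, $W_\theta$ is the random set which contains each $v$ independently with probability $\min\{1,\theta p_v\}$. It is almost surely finite. The union of independent copies of $W_\theta$ and $W_{\theta'}$ is stochastically smaller than $W_{\theta+\theta'}$.

The first lemma is known. Part (a) is the selector theorem of \citet{PP}. We need it for unequal weights and include a proof, which follows \citet{BMM1}. Part (b) is due to \citet{Ph} and is used only for Theorem~\ref{thm:main}(c).

\begin{lemma}\label{lem:sel}
Suppose that $c_p(\cF)=1$ and that each $S\in\cF$ carries a probability measure $\lambda_S$.
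\begin{enumerate}[(a)]
\item With probability at least $3/4$, some $S\in\cF$ has $\lambda_S(W_8)\ge1/2$.
\item There is an absolute constant $c_0$ such that for every $s\in\N$, with probability at least $3/4$, some $S\in\cF$ has $\lambda_S(W_{c_0s})\ge1-2^{-s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to treat the smaller random set $W^*$ with inclusion probabilities $8p_v/(1+8p_v)$. For disjoint finite sets $W$ and $T$,
\begin{equation}\label{eq:odds}
\P(W^*=W)\,p^T=8^{-|T|}\,\P(W^*=W\cup T).
\end{equation}
Call a finite set $W$ \emph{bad} if $\lambda_S(W)<1/2$ for all $S\in\cF$. Put
\[
\phi_{S,W}(u)=\sum_{v\in S\cap W}\min\{\lambda_S(v),u\}-\frac12\sum_{v\in S}\min\{\lambda_S(v),u\},\qquad 0\le u\le1 .
\]
For bad $W$ we have $\phi_{S,W}(0)=0>\phi_{S,W}(1)$. Let $u(S,W)$ be the largest $u$ with $\phi_{S,W}(u)\ge0$, and set
\[
H(S,W)=\{v\in S:\lambda_S(v)>u(S,W)\},\qquad T(S,W)=H(S,W)\setminus W .
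\]
The piecewise linear function $\phi_{S,W}$ has negative right derivative at $u(S,W)$. This says that $|H(S,W)|<2|T(S,W)|$. Let $\cG(W)$ consist of the inclusion-minimal sets among the $T(S,W)$, $S\in\cF$. It is a cover of $\cF$ by non-empty sets, and its cost is at least one.

Fix a finite set $Q$ and $n\ge1$. We count the pairs $(W,T)$ with $W$ bad, $T\in\cG(W)$, $|T|=n$ and $W\cup T=Q$. Choose one such pair $(W_0,T_0)$, write $T_0=T(S_0,W_0)$, and put $u_0=u(S_0,W_0)$ and $H_0=H(S_0,W_0)\subset Q$. Deleting a point of $Q$ lowers $\phi_{S_0,Q}(u_0)$ by at most $u_0$, and by exactly $u_0$ if the point lies in $H_0$. Hence every such pair $(W,T)$ satisfies
\[
\phi_{S_0,W}(u_0)\ge\phi_{S_0,Q}(u_0)-nu_0=\phi_{S_0,W_0}(u_0)\ge0 .
\]
It follows that $H(S_0,W)\subset H_0$, and so $T(S_0,W)\subset Q\setminus W=T$. By minimality $T=T(S_0,W)\subset H_0$. There are thus at most $\binom{2n-1}{n}\le4^{n-1}$ pairs. By \eqref{eq:odds},
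\[
\P(W^*\text{ is bad})\le\sum_{W\text{ bad}}\ \sum_{T\in\cG(W)}\P(W^*=W)\,p^T\le\sum_{n\ge1}4^{n-1}8^{-n}=\frac14 .
\]

(b) Theorem 1.4 of \citet{Ph} states the following, with an absolute constant $c'$. If $V$ is finite, all weights equal $\varepsilon\in(0,1]$ and $c_p(\cF)>1/2$, then with probability at least $1-2^{-s-1}$ some $S\in\cF$ has $\lambda_S(W_{c's})\ge1-2^{-s}$.

We reduce to this case by the usual splitting of points. Pass to a finite subfamily $\cF'$ with $c_p(\cF')>1/2$, so that $V$ may be taken finite, and let $\varepsilon<\min_vp_v$ be small. Replace each $v$ by $n_v=\lceil p_v/\varepsilon\rceil$ copies of weight $\varepsilon$. Replace each $S\in\cF'$ by all sets which consist of one copy of each of its points. Given a cover of the new family, choose one copy of each $v$ independently and uniformly. The members of the cover which consist of chosen copies form a cover of $\cF'$. Its expected cost is at most that of the given cover, since $p_v/n_v\le\varepsilon$. So every cover of the new family costs more than $1/2$, and Pham's theorem applies. Some copy of $v$ is sampled with probability at most $n_vc's\varepsilon\le2c'sp_v$. This proves (b) with $c_0=2c'$.
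\end{proof}

The next lemma is what allows us to reach rare events. Once a member of an optimal cover has occurred, the remainder of the event has cost one, so that Lemma~\ref{lem:sel} applies to it. Moreover, the members of an optimal cover overlap so little that their union bound is nearly exact.

\begin{lemma}\label{lem:opt}
Let $K>0$ and let $\cG$ be an optimal cover of $\cF$ for the weights $Kp$.
\begin{enumerate}[(a)]
\item For every $T\in\cG$ we have $c_{Kp}(\cF_T)=1$. In particular, $T$ is contained in a member of $\cF$.
\item Let $W$ be a random subset of $V$ with $\P(R\subset W)\le p^R$ for all finite $R$. For $T\in\cG$ let $E_T\subset\{T\subset W\}$ be an event with $\P(E_T)\ge\delta p^T$, where $\delta>0$. Then
\[
\P\Big(\bigcup_{T\in\cG}E_T\Big)\ge\delta^2\sum_{T\in\cG}\Big(\frac K{K+1}\Big)^{|T|}p^T .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\cG'$ were a cover of $\cF_T$ of cost less than one, we could replace $T$ by the sets $T\cup T'$, $T'\in\cG'$, where $T'$ may be assumed disjoint from $T$. This would give a cheaper cover of $\cF$.

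(b) For a finite set $R$, all members of $\cG$ which contain $R$ can be replaced by $R$ itself. By optimality,
\begin{equation}\label{eq:link}
\sum_{T'\in\cG:\,T'\supset R}(Kp)^{T'}\le(Kp)^R .
\end{equation}
Let $N=\sum_{T'\in\cG}K^{|T'|}\bone_{\{T'\subset W\}}$, so that $\bE[N]\le1$. Sorting the sets $T'$ by $R=T'\cap T$ and using \eqref{eq:link}, we find
\[
\bE[N\bone_{E_T}]\le\sum_{R\subset T}p^{T\setminus R}\sum_{T'\in\cG:\,T'\cap T=R}(Kp)^{T'}\le p^T\sum_{R\subset T}K^{|R|}=(K+1)^{|T|}p^T .
\]
The indicator of $\bigcup_TE_T$ is at least $\sum_TK^{|T|}\bone_{E_T}/N$, where $0/0=0$. By the Cauchy--Schwarz inequality,
\[
\bE[\bone_{E_T}/N]\ge\frac{\P(E_T)^2}{\bE[N\bone_{E_T}]}\ge\delta^2(K+1)^{-|T|}p^T .
\]
Multiply by $K^{|T|}$ and sum over $T$.
\end{proof}

The exchange behind \eqref{eq:link} is familiar from sunflower arguments \citep{ALWZ}, and the last step is a weighted form of the inequality of \citet{dC}. The weights $K^{|T|}$ make the loss per point tend to zero as $K\to\infty$.

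The last lemma concerns a single row of $\bA$. It is the only source of the factor $L_\alpha(k)$ from \eqref{eq:L}.

\begin{lemma}\label{lem:row}
Let $\bZ\in\mathcal P(\alpha,\kappa)$ and $X=\sum_ja_jZ_j$ with $a_j\ge0$. Suppose that $\P(X>1)>1/24$.
\begin{enumerate}[(a)]
\item There is $c_1=c_1(\alpha,\kappa)\ge1$ such that $\P\big(c_1L_\alpha(k)X\le1\big)\le1/(4k)$ for all $k\in\N$.
\item If $\bE[Z_j]\le\beta b_j(1)$ for all $j$, then $24\beta X>1$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $g_j(u)=\bE\min\{uZ_j,1\}$ and $\psi_j(u)=-\log\bE[e^{-uZ_j}]$. Then
\[
\psi_j(u)\ge ub_j(1)\qquad\text{and}\qquad\psi_j(u)\ge\bE[1-e^{-uZ_j}]\ge g_j(u)/2 .
\]
Let $\ell=144\log(4k)$ and $M=\ell^{1/\alpha-1}+\int_1^\ell y^{1/\alpha-2}\,\mathrm dy$. Note that $M\le c(\alpha)L_\alpha(k)$. We split the expectation defining $g_j$ at $Y_j=\ell$ and use \eqref{eq:potter} on both parts:
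\begin{align*}
\ell g_j(u)&\le\ell u\int_1^\ell b_j(y)\frac{\mathrm dy}{y^2}+\int_1^\infty\min\{ub_j(\ell y),1\}\frac{\mathrm dy}{y^2}\\
&\le\kappa\ell Mu\,b_j(1)+g_j(\kappa\ell Mu)\le3\psi_j(\kappa\ell Mu).
\end{align*}
Since $\sum_jg_j(a_j)\ge\bE\min\{X,1\}>1/24$, this gives $\bE[e^{-\kappa\ell MX}]\le e^{-\ell/72}$. By Markov's inequality, $\P(144\kappa MX\le1)\le e^{-\ell/144}=1/(4k)$.

(b) We have $X\ge\sum_ja_jb_j(1)\ge\bE[X]/\beta>1/(24\beta)$.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $\bZ\in\mathcal P(\alpha,\kappa)$. There is a constant $c=c(\alpha,\kappa)$ such that the following hold for all $q$, $d$ and $\bA\in\R_+^{q\times d}$.
\begin{enumerate}[(a)]
\item For all $k\in\{1,\dots,q\}$ and $t>0$,
\[
\min\big\{\tfrac12,\,U_{\bA}(cL_\alpha(k)\,tD_k)\big\}\le\P(\bA\bZ\in tD_k)\le U_{\bA}(tD_k).
\]
\item If $\bE[Z_j]\le\beta b_j(1)$ for all $j$, then $L_\alpha(k)$ may be replaced by $\beta$ in (a).
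\item For every increasing Borel set $C\subset\R_+^q$,
\[
\min\big\{\tfrac12,\,U_{\bA}(c(\log 2q)^{1/\alpha}C)\big\}\le\P(\bA\bZ\in C)\le U_{\bA}(C).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Only the lower bounds need proof.

\textbf{Step 1: Discretization.} Let $V=\{1,\dots,d\}\times\{1,2,\dots\}$ and $p_{(j,n)}=2^{-n}$. Call $S\subset V$ a \emph{transversal} if it contains at most one point $(j,n)$ for each $j$. For finite $S\subset V$, let $n_j(S)$ be the largest $n$ with $(j,n)\in S$, or $0$ if there is none. Put
\[
\zeta_j(S)=b_j(2^{n_j(S)}),\qquad\bx(S)=\bA\bzeta(S),\qquad a_i(S)=\sum_{(j,n)\in S}A_{ij}b_j(2^n).
\]
If $S$ is a transversal and $T,W$ are finite, then
\begin{equation}\label{eq:sub}
x_i(S\cup T)\le x_i(T)+a_i(S)\qquad\text{and}\qquad a_i(S\cap W)\le x_i(W).
\end{equation}
Let $\bZ'=(b_j(Y_j'))_j$ be a copy of $\bZ$ which is independent of all random sets. For $y\ge1$ we have $\P(2^{n_j(W_\theta)}\vee Y'_j>y)\le(2\theta+1)/y$. By independence of the co-ordinates and \eqref{eq:potter},
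\begin{equation}\label{eq:dom}
\bzeta(W_\theta)\vee\bZ'\lst\kappa(2\theta+1)^{1/\alpha}\bZ .
\end{equation}

Let $C$ be an increasing Borel set and $\kappa_1=\kappa8^{1/\alpha}$. Let $\cF$ be the family of transversals $S$ with $\kappa_1\bx(S)\in C$, and let $\cG$ be an optimal cover of $\cF$ for the weights $p$. Its members are transversals by Lemma~\ref{lem:opt}(a).

Given $\bz\in\bA^{-1}(C)$, form a transversal $S$ by taking, for each $j$, the point $(j,n)$ with the largest $n\ge1$ such that $z_j>b_j(2^{n+2})$, if there is one. Then $z_j\le b_j(2^{n_j(S)+3})\le\kappa_1\zeta_j(S)$ for all $j$, so $S\in\cF$. Hence, for some $T\in\cG$, the vector $\bz$ lies in the scenario $\{z_j>b_j(2^{n+2})\text{ for all }(j,n)\in T\}$. This shows that
\begin{equation}\label{eq:U}
U_{\bA}(C)\le\sum_{T\in\cG}4^{-|T|}p^T .
\end{equation}

\textbf{Step 2: Reduction to probabilities of order one.} Suppose that we have found $\rho$ and $\theta$ with
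\begin{equation}\label{eq:goal}
\P\big(\rho\bA(\bzeta(T\cup W_\theta)\vee\bZ')\in C\big)\ge\tfrac12\qquad\text{for all }T\in\cG .
\end{equation}
Take $W_1$ independent of $W_\theta$. By Lemma~\ref{lem:opt}(b) with $K=\delta=1$, the set $W_1$ contains a member of $\cG$ with probability at least $\sum_{T\in\cG}2^{-|T|}p^T$. Condition on $W_1$, and apply \eqref{eq:dom} with $\theta+1$ to $W_1\cup W_\theta$. This gives
\begin{equation}\label{eq:conc}
\P\big(\rho\kappa(2\theta+3)^{1/\alpha}\bX\in C\big)\ge\frac12\sum_{T\in\cG}2^{-|T|}p^T\ge\min\big\{\tfrac12,U_{\bA}(C)\big\}.
\end{equation}
The last inequality is clear if $\emptyset\in\cG$, and follows from \eqref{eq:U} otherwise. After rescaling $C$, \eqref{eq:conc} is a lower bound of the required form. It remains to establish \eqref{eq:goal}.

\textbf{Step 3: Proof of (a) and (b).} By rescaling $\bA$ we may take $C=\kappa_1D_k$. Then $\cF$ consists of the transversals with $x(S)^{(k)}>1$. Fix $T\in\cG$ and put $\kappa_2=\kappa17^{1/\alpha}$. Divide the rows into three classes:
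\[
I_0=\{i:x_i(T)>\tfrac12\},\qquad I_1=\{i\notin I_0:\P(8\kappa_2X_i>1)>\tfrac1{24}\},\qquad I_2=(I_0\cup I_1)^c .
\]
Let $\rho_0=8\kappa_2c_1L_\alpha(k)$ in case (a), and $\rho_0=192\kappa_2\beta$ in case (b). In both cases $\rho_0\ge8$. Apply Lemma~\ref{lem:row} to $\min\{k,|I_1|\}$ fixed rows of $I_1$. With probability at least $3/4$, all of them satisfy $\rho_0(\bA\bZ')_i>1$.

Let $k'=k-|I_0|-|I_1|$, and for finite $W$ let $N(W)=\{i\in I_2:x_i(W)>1/8\}$. We claim that
\begin{equation}\label{eq:claim}
\P(|N(W_{112})|\ge k')\ge\tfrac34 .
\end{equation}
We may assume $k'\ge1$. By \eqref{eq:sub}, for each $S\in\cF_T$ there is a set $I_S\subset I_2$ of $k'$ rows with $a_i(S)>1/2$. Define a probability measure on $S$ by
\[
\lambda_S(\,\cdot\,)=\frac1{k'}\sum_{i\in I_S}\frac{a_i(S\cap\,\cdot\,)}{a_i(S)} .
\]
If $\lambda_S(W)\ge1/2$, then at least a third of the ratios $a_i(S\cap W)/a_i(S)\in[0,1]$ are at least $1/4$. By \eqref{eq:sub} the corresponding rows belong to $N(W)$. Since $c_p(\cF_T)=1$, Lemma~\ref{lem:sel}(a) gives
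\[
\P(|N(W_8)|\ge k'/3)\ge\tfrac34 .
\]
On the other hand, \eqref{eq:dom} shows that $\P(i\in N(W_8))\le1/24$ for every $i\in I_2$. For a fixed set $I\subset I_2$ with $|I|<k'$, Markov's inequality therefore gives $\P(|N(W_8)\cap I|\ge k'/6)\le1/4$. Consequently
\[
\P(|N(W_8)\setminus I|\ge k'/6)\ge\tfrac12 .
\]

Now draw $14$ independent copies of $W_8$, one after another, and collect the rows in the sets $N(\cdot)$. As long as fewer than $k'$ rows have been collected, each copy adds at least $k'/6$ new rows with conditional probability at least $1/2$. Six such successes suffice. A binomial variable with parameters $14$ and $1/2$ is at most $5$ with probability $3473/16384<1/4$. The union of the copies is stochastically smaller than $W_{112}$, which proves \eqref{eq:claim}.

With probability at least $1/2$, the three classes together thus contain at least $k$ rows in which $\bA(\bzeta(T\cup W_{112})\vee\bZ')$ exceeds $1/\rho_0$. This is \eqref{eq:goal} with $\theta=112$ and $\rho=\kappa_1\rho_0$.

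\textbf{Step 4: Proof of (c).} We show \eqref{eq:goal} with $\rho=3\kappa_1$ and $\theta=c_0\lceil\log_2 2q\rceil$. Fix $T\in\cG$. If some $S\in\cF_T$ has $a_i(S)=0$ for all $i$, then $\kappa_1\bx(T)\in C$ and there is nothing to prove. Otherwise let $\lambda_S$ be the average of $a_i(S\cap\cdot)/a_i(S)$ over the rows with $a_i(S)>0$. By Lemma~\ref{lem:sel}(b), with probability at least $3/4$ some $S\in\cF_T$ has $\lambda_S(W_\theta)\ge1-1/(2q)$. For this $S$ we have $a_i(S\cap W_\theta)\ge a_i(S)/2$ in every row. By \eqref{eq:sub}, $\bx(S\cup T)\le3\bx(T\cup W_\theta)$, and hence $3\kappa_1\bx(T\cup W_\theta)\in C$.
\end{proof}

None of the factors in Theorem~\ref{thm:main} can be improved in order.

\begin{proposition}\label{prop:opt}
Let $\bZ\in\mathcal P(\alpha,\kappa)$ have identically distributed components, with $b_j=b$.
\begin{enumerate}[(a)]
\item The factor $cL_\alpha(k)$ in Theorem~\ref{thm:main}(a) can be replaced by a number independent of $q,d,\bA,k,t$ if and only if $\bE[Z_1]<\infty$.
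\item For Pareto($\alpha$) variables, the orders $L_\alpha(k)$ and $(\log2q)^{1/\alpha}$ in Theorem~\ref{thm:main}(a) and (c) are optimal.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k\ge4$, $m=\lfloor\log_2k\rfloor-1$ and $d=km$. Divide the co-ordinates of $\bZ$ into $k$ blocks of size $m$. The probability that every block contains a variable larger than $b(2)$ is at most $(1-2^{-m})^k\le e^{-2}$.

We bound $U$ from below by means of a Latin hypercube sample. Independently in each block, take a uniform random permutation $\sigma$ of $\{1,\dots,m\}$ and independent uniform variables $\xi_j$ on $(0,1)$, and put $\widetilde Z_j=b(m/(\sigma(j)-\xi_j))$. Each $\widetilde Z_j$ has the law of $Z_j$. The probability $\P(\widetilde Z_j>w_j\mid\sigma)$ is a non-increasing function of $\sigma(j)$, and uniform random permutations are negatively associated \citep{JP}. Hence $\P(\widetilde\bZ\in\Gamma)\le\P(\bZ\in\Gamma)$ for every scenario $\Gamma$, and so
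\[
\P(\bA\widetilde\bZ\in C)\le U_{\bA}(C)\qquad\text{for all }\bA\text{ and }C.
\]

Let $q=k$, and let $X_i$ be the sum over the $i$-th block. Then $\P(X^{(k)}>mb(2))\le e^{-2}<1/2$. Every block sum of $\widetilde\bZ$ is at least $\sum_{n=1}^mb(m/n)$, so $U_{\bA}(tD_k)=1$ for all smaller $t$. Any admissible factor in Theorem~\ref{thm:main}(a) is therefore at least
\[
\frac1{m\,b(2)}\sum_{n=1}^mb(m/n).
\]
If $\bE[Z_1]=\int_0^1b(1/u)\,\mathrm du=\infty$, this tends to infinity with $k$. Together with Theorem~\ref{thm:main}(b), this proves (a). For $b(y)=y^{1/\alpha}$ the displayed quantity is of order $L_\alpha(k)$.

Next let $\bA$ be the identity matrix, so that $q=km$, and let $C$ be the set of vectors with a co-ordinate larger than $b(2)$ in every block. Then $\P(\bX\in C)\le e^{-2}$, while $U_{\bA}(sC)=1$ for $s<b(m)/b(2)$. For Pareto variables this ratio is of order $(\log 2q)^{1/\alpha}$.
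\end{proof}

We turn to asymptotically exact results. For a non-empty set $I$ of rows let $m_I$ be the median of $\max_{i\in I}X_i$, and put
\[
m_k(\bA)=\max\{m_I:|I|=q-k+1\}.
\]
Thus $m_1(\bA)$ is the median of $X^{(1)}$, and $m_k(\bA)$ is non-increasing in $k$. For Pareto($\alpha$) variables $m_k(\bA)\ge\|\bA\|$. If $\alpha>1$, then also $m_q(\bA)\le\frac{2\alpha}{\alpha-1}\|\bA\|$.

\begin{theorem}\label{thm:sharp}
Let $Z_1,\dots,Z_d$ be iid Pareto($\alpha$) with $\alpha>0$, and let $\bA\in\R_+^{q\times d}$. For $K\in\N$ put
\[
\eta=(1+1/K)^{1/\alpha}\qquad\text{and}\qquad r_k=3(8K)^{1/\alpha}m_k(\bA).
\]
\begin{enumerate}[(a)]
\item For all $k\in\{1,\dots,q\}$ and $t>0$,
\[
\Lambda_{\bA}(\eta(t+r_k)D_k)\le\P(\bA\bZ\in tD_k)\le\Lambda_{\bA}(tD_k).
\]
\item For every Borel set $C\subset\R_+^q$,
\[
(1-1/K)\,\Lambda_{\bA}(\eta\,C^{-r_1})\le\P(\bA\bZ\in C)\le\Lambda_{\bA}(C).
\]
\item For all $k\in\{1,\dots,q\}$ and $t>0$,
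\[
\P(\bA\bZ\in tD_k)\le\big(3\cdot8^{1/\alpha}m_k(\bA)/t\big)^{\alpha\,i_k(\bA)} .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds in (a) and (b) follow from \eqref{eq:upper}. We keep the set $V$ of the proof of Theorem~\ref{thm:main}, but now use the weights $p_{(j,n)}=\nu([n,n+1))$. We also redefine $\zeta_j(S)=n_j(S)$ and $\bx(S)=\bA\bzeta(S)$. Write $h=(8K)^{1/\alpha}$. Since $\P(\zeta_j(W_{8K})>y)\le8Ky^{-\alpha}$ for $y>0$, we have
\begin{equation}\label{eq:dom2}
\bzeta(W_{8K})\lst h\bZ .
\end{equation}
To $\bz\in\R_+^d$ associate the transversal $S_{\bz}=\{(j,\lfloor z_j\rfloor):z_j\ge1\}$. The probability $\P(R\subset S_{\bZ})$ equals $p^R$ if $R$ is a transversal, and vanishes otherwise.

Let $D\subset\R_+^d$ and $\cF=\{S_{\bz}:\bz\in D\}$, and let $\cG$ be an optimal cover of $\cF$ for the weights $Kp$. For $T\in\cG$ let $J(T)$ be the set of co-ordinates which occur in $T$. Let $B_T$ be the set of vectors $\bz$ which vanish outside $J(T)$ and satisfy $S_{\bz}=T$. Then $\mu(B_T)=p^T$, and $B=\bigcup_TB_T$ is a jump cover of $D$. Therefore $\eta B$ is a jump cover of $\eta D$, and
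\begin{equation}\label{eq:etaB}
\mu(\eta B)=\sum_{T\in\cG}\Big(\frac K{K+1}\Big)^{|T|}p^T .
\end{equation}

We claim that for every $T\in\cG$ and every non-empty set $I$ of rows there is a $\bz\in D$ with
\begin{equation}\label{eq:near}
0\le(\bA\bz)_i-x_i(T)\le3h\,m_I\qquad\text{for all }i\in I .
\end{equation}
Suppose first that every $S\in\cF_T$ has a row $i\in I$ with $x_i(S)>2hm_I$. As $S$ is a transversal, $\lambda_S=x_i(S\cap\cdot)/x_i(S)$ is a probability measure on $S$. By Lemma~\ref{lem:opt}(a), we can apply Lemma~\ref{lem:sel}(a) with the weights $Kp$. It shows that $\max_{i\in I}x_i(W_{8K})>hm_I$ with probability at least $3/4$. By \eqref{eq:dom2}, this contradicts the definition of $m_I$.

Hence some $S\in\cF_T$ has $x_i(S)\le2hm_I$ for all $i\in I$. Choose $\bz\in D$ with $S_{\bz}=S\cup T$. Then $\bzeta(T)\le\bz\le\bzeta(T)+\bzeta(S)+\bone$. Since $\bZ\ge\bone$, we have $(\bA\bone)_i\le m_I$ for $i\in I$, and \eqref{eq:near} follows.

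(a) Take $D=\bA^{-1}((t+r_k)D_k)$. For $T\in\cG$ let $I$ consist of $q-k+1$ rows in which $x_i(T)$ is smallest, and let $\bz$ be as in \eqref{eq:near}. One of the at least $k$ rows with $(\bA\bz)_i>t+r_k$ belongs to $I$. Therefore
\begin{equation}\label{eq:alone}
x(T)^{(k)}=\max_{i\in I}x_i(T)>t .
\end{equation}
On the event $E_T=\{T\subset S_{\bZ}\}$ we have $\bX\ge\bx(T)$, and hence $\bX\in tD_k$. Lemma~\ref{lem:opt}(b) with $\delta=1$ and \eqref{eq:etaB} give $\P(\bX\in tD_k)\ge\mu(\eta B)$, which proves (a).

(b) The co-ordinatewise maximum of $8K$ independent copies of $\bZ$ is stochastically smaller than $h\bZ$. Hence
\[
\P(X^{(1)}\le h\,m_1(\bA))^{8K}\ge\tfrac12 .
\]
Take $D=\bA^{-1}(C^{-r_1})$ and
\[
E_T=\{T\subset S_{\bZ}\}\cap\{\|\bA\bZ_{J(T)^c}\|_\infty\le h\,m_1(\bA)\}.
\]
The two events are independent, so $\P(E_T)\ge\delta p^T$ with $\delta=2^{-1/(8K)}$. On $E_T$ all co-ordinates of $\bX-\bx(T)$ lie in $[0,r_1]$. By \eqref{eq:near} with $I=\{1,\dots,q\}$, the same is true of $\bA\bz-\bx(T)$ for some $\bz\in D$. So $\|\bX-\bA\bz\|_\infty\le r_1$, and hence $\bX\in C$. Lemma~\ref{lem:opt}(b) gives $\P(\bX\in C)\ge\delta^2\mu(\eta B)$, and $\delta^2\ge1-1/K$.

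(c) Take $K=1$ and $D=\bA^{-1}(r_kD_k)$. The argument for \eqref{eq:alone} gives $x(T)^{(k)}>0$, so $|T|\ge i_k(\bA)$ for all $T\in\cG$. Moreover $\mu(B)=c_p(\cF)\le1$. For $t\ge r_k$, \eqref{eq:upper} yields
\[
\P(\bX\in tD_k)\le\mu((t/r_k)B)\le(r_k/t)^{\alpha i_k(\bA)} .
\]
For $t<r_k$ the bound is trivial.
\end{proof}

\begin{remark}
\begin{enumerate}[(i)]
\item Relation \eqref{eq:intro2} follows from (a) by taking $K$ large. By \eqref{eq:alone}, the jumps in the cover cause the event on their own, with no help from the other variables.
\item By Theorem~\ref{thm:DFK}, the exponent in (c) is the correct one for every matrix.
\item Some optimization over covers is unavoidable in a result of this kind. The decay of $\P(\bX\in tD_q)$ in $t$ determines $i_q(\bA)$, and finding $i_q(\bA)$ is the NP-hard set cover problem. Theorems~\ref{thm:main} and~\ref{thm:sharp} show that a deterministic covering problem is the only difficulty.
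\end{enumerate}
\end{remark}

\section{Bipartite networks}\label{sec:net}

We now read $Z_j$ as the loss of object $j$, and $A_{ij}$ as the exposure of agent $i$ to that object. Then $\{X^{(k)}>t\}$ is the event that at least $k$ agents lose more than $t$. The capital per agent which keeps the probability of $k$ simultaneous failures below $\gamma$ is
\[
\VaR_\gamma=\inf\{t>0:\P(X^{(k)}>t)\le\gamma\}.
\]

\subsection{Independent objects}

Define $\VaR^U_\gamma$ and $\VaR^\Lambda_\gamma$ in the same way, with $U_{\bA}(tD_k)$ and $\Lambda_{\bA}(tD_k)$ in place of the probability.

\begin{corollary}\label{cor:var}
Let $0<\gamma<1/2$. For every network and every $k$ the following hold.
\begin{enumerate}[(a)]
\item If $\bZ\in\mathcal P(\alpha,\kappa)$, then $1\le\VaR^U_\gamma/\VaR_\gamma\le c(\alpha,\kappa)L_\alpha(k)$.
\item If the objects are iid Pareto($\alpha$) and $\varepsilon=m_k(\bA)/\VaR_\gamma\le1$, then
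\[
1\le\VaR^\Lambda_\gamma/\VaR_\gamma\le1+c(\alpha)\,\varepsilon^{\alpha/(1+\alpha)} .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The left inequalities come from the union bounds. For the right ones, apply Theorem~\ref{thm:main}(a) and Theorem~\ref{thm:sharp}(a) at $t=\VaR_\gamma$, the latter with $K=\lceil\varepsilon^{-\alpha/(1+\alpha)}\rceil$.
\end{proof}

\begin{remark}
Let $Z'_j\ge0$ be iid with $\P(Z_j'>z)\sim z^{-\alpha}$. The quantile coupling with Pareto variables gives $|Z'_j-Z_j|\le\delta Z_j+c_\delta$ for each $\delta>0$. Hence $|(\bA\bZ')^{(k)}-X^{(k)}|\le\delta X^{(k)}+c_\delta m_k(\bA)$. So for such objects too, the ratio in (b) tends to one as $\varepsilon\to0$, uniformly over all networks.
\end{remark}

Uniform bounds also give a Breiman theorem for joint tails in networks of random and unbounded size. For first order tails, vectors of random length were studied by \citet{TW}.

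\begin{corollary}\label{cor:breiman}
Let $Z_1,Z_2,\dots$ be iid Pareto($\alpha$), and let $k,n\in\N$. Let $\bA$ be an independent random matrix with random finite dimensions $q\ge k$ and $d$. If $i_k(\bA)\ge n$ almost surely and $\bE[m_k(\bA)^{n\alpha}]<\infty$, then
\[
t^{n\alpha}\,\P(\bA\bZ\in tD_k)\to\bE[\mu_n(\bA^{-1}(D_k))]<\infty,\qquad t\to\infty .
\]
\end{corollary}

\begin{proof}
Condition on $\bA$. Any $n-1$ columns meet fewer than $k$ rows, so $(\bA\bz)^{(k)}\le\|\bA\|z^{(n)}$ for all $\bz$. By homogeneity, $\mu_n$ does not charge the level set $\{(\bA\bz)^{(k)}=1\}$. Hence \eqref{eq:hrv} gives the convergence conditionally on $\bA$. By Theorem~\ref{thm:sharp}(c), $t^{n\alpha}\P(\bA\bZ\in tD_k\mid\bA)\le(3\cdot8^{1/\alpha}m_k(\bA))^{n\alpha}$ for all $t$. Now use dominated convergence.
\end{proof}

The optimal covers in Section~\ref{sec:main} are not explicit. For events in which the total loss of the market is far above its typical size, an elementary argument gives a series in closed form. It uses the step-up rule of \citet{BH}.

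\begin{proposition}\label{prop:series}
Let $Z_1,\dots,Z_d$ be iid Pareto($\alpha$) and $K>1$. Put
\[
u_n=(Kd/n)^{1/\alpha},\qquad\omega_n=\Big(1-\frac1K\Big)\Big(1-\frac n{Kd}\Big)^{d-n-1},
\]
and define
\[
\pi(C)=\sum_{n=0}^d\omega_n\,\mu_n\big(\{\bz:\bA\bz\in C,\ z^{(n)}>u_n\}\big),
\]
where the last condition is omitted for $n=0$. Fix any norm on $\R^q$ in which all columns of $\bA$ have norm at most one, and let $r=\sum_{n=1}^du_n$. Then $\pi(C^{-r})\le\P(\bA\bZ\in C)\le\pi(C^{+r})$ for all Borel sets $C$.
\end{proposition}

\begin{proof}
Let $N$ be the largest $n$ with $Z^{(n)}>u_n$, or $0$ if there is none, and let $J$ index the $N$ largest variables. Then $\|\bA\bZ-\bA\bZ_J\|\le\sum_{n>N}u_n\le r$. It suffices to show that $\pi$ is the law of $\bA\bZ_J$.

For a fixed set $J_0$ of size $n$, the event $\{J=J_0\}$ is the intersection of two independent events. The first is that $Z_j>u_n$ for all $j\in J_0$. The second is that, for every $l$, the $l$-th largest of the other variables is at most $u_{n+l}$. The law of $Z_j$ agrees with $\nu$ on $(u_n,\infty)$, so we only have to check that the second event has probability $\omega_n$. This is clear for $n=d$.

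For $n<d$, the second event asks that the $l$-th smallest of the $d-n$ uniform variables $Z_j^{-\alpha}$, $j\notin J_0$, be at least $(n+l)/(Kd)$. All of them exceed $n/(Kd)$ with probability $(1-n/(Kd))^{d-n}$. By \citet{Da}, the increasing order statistics of $m$ uniform variables satisfy $\xi_{(l)}\ge sl/m$ for all $l$ with probability $1-s$, for $0\le s\le1$. We apply this conditionally, with $m=d-n$ and $s=(d-n)/(Kd-n)$, and obtain $\omega_n$.
\end{proof}

\begin{example}
Let $\alpha>1$ and suppose that each object is shared in full among the agents, so that all column sums of $\bA$ equal one. With the $\ell^1$-norm we have $r\le\frac{\alpha}{\alpha-1}K^{1/\alpha}d$. Two vectors at distance at most $r$ differ by more than $s$ in at most $l=\lfloor r/s\rfloor$ co-ordinates. For $0<s<t$ and $l<k\le q-l$ we get
\[
\pi((t+s)D_{k+l})\le\P(\bA\bZ\in tD_k)\le\pi((t-s)D_{k-l}).
\]
If $kt/d\to\infty$, then $s$ can be chosen with $s=o(t)$ and $l=o(k)$, whatever the structure of the network.
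\end{example}

\subsection{Dependent objects}

Objects which are non-negative linear combinations of independent factors are already covered, since the two matrices can be multiplied. For general dependence, Theorem~\ref{thm:main} gives a comparison principle. Bounds on the joint exceedances of the objects carry over to the joint exceedances of the agents, in every network. For expected suprema, covers were used in this way by \citet[Theorem 2.4]{BMM2}.

\begin{corollary}\label{cor:dep}
Let $\bZ\in\mathcal P(\alpha,\kappa)$, and let $\widetilde\bZ$ be any random vector in $\R_+^d$ such that, for some $M\ge1$,
\begin{equation}\label{eq:orth}
\P(\widetilde Z_j>w_j,\ j\in J)\le M\prod_{j\in J}\P(Z_j>w_j)\qquad\text{for all }J\text{ and all }w_j .
\end{equation}
Then for every random matrix $\bA$ independent of $\bZ$ and $\widetilde\bZ$, and for all $k$ and $t>0$,
\[
\P\big(\bA\widetilde\bZ\in cL_\alpha(k)\,tD_k\big)\le2M\,\P(\bA\bZ\in tD_k),\qquad c=c(\alpha,\kappa).
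\]
For Pareto($\alpha$) marginals the order $L_\alpha(k)$ is optimal.
\end{corollary}

\begin{proof}
Condition on $\bA$. By \eqref{eq:orth}, $\P(\bA\widetilde\bZ\in C)\le MU_{\bA}(C)\le2M\min\{\frac12,U_{\bA}(C)\}$ for all Borel sets $C$. Apply Theorem~\ref{thm:main}(a) and integrate over $\bA$. The vector $\widetilde\bZ$ in the proof of Proposition~\ref{prop:opt} satisfies \eqref{eq:orth} with $M=1$. It shows optimality, because $2e^{-2}<1$.
\end{proof}

\begin{example}
With $M=1$ and equal marginals, \eqref{eq:orth} is negative upper orthant dependence. If the mean is finite, such dependence raises $\VaR_\gamma$ by at most a constant factor, in every deterministic network and at every level $\gamma<1/2$. If the mean is infinite, the proof of Proposition~\ref{prop:opt} shows that it can raise $\VaR_\gamma$ by an unbounded factor.
\end{example}

\begin{example}
Let $\widetilde\bZ$ have Pareto($\alpha$) marginals and a Gaussian copula whose correlation matrix has largest eigenvalue $\lambda$. The underlying Gaussian vector satisfies $\bE[\prod_jf_j(G_j)]\le\prod_j\bE[f_j(G_j)^\lambda]^{1/\lambda}$ for all $f_j\ge0$ \citep[Theorem 1]{CDP}. Hence \eqref{eq:orth} holds with $M=1$ and iid Pareto($\alpha/\lambda$) variables $Z_j$. If $\lambda<\alpha$, the joint tails in every network are therefore bounded by those of this independent model, with constants that depend only on $\alpha/\lambda$.
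\end{example}

\section{Conclusion}\label{sec:con}

In fixed dimension, a joint tail of $\bA\bZ$ is governed by a single hidden limit measure. We have shown that in arbitrary dimension it is governed by all of them together, through a covering problem. For finite mean this description is accurate up to a constant dilation, for every network and at every level below $1/2$. For Pareto tails it is asymptotically exact above the scale $m_k(\bA)$, and when their mean is infinite we have found the exact order of the loss.

Three questions remain open. Our two-sided results require independent objects or factors, whereas \citet{DFK} allow general hidden regular variation in fixed dimension; for general dependence we have only the upper bound of Corollary~\ref{cor:dep}. Non-negativity of $\bA$ is essential in our main proofs, so hedged portfolios need new ideas. Finally, it would be useful to know for which classes of networks a nearly optimal cover can be computed efficiently.

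\end{document}
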